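\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{Universal curvature identities in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gilkey, Park and Sekigawa found the symmetric $2$-tensor valued curvature identities of a given weight in the largest dimension in which there are any. We determine, by generators and relations, the identities of every weight $n$ and every tensor type in every dimension. The generators are independent down to dimension about $3n/4$, and we find this threshold exactly. We use this to find the exact range in which a local invariant is determined by its values on products with spheres, and to study the higher heat supertrace asymptotics of the de Rham complex.
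\end{abstract}
\maketitle

\section{Introduction and outline of paper}

Some relations among curvature invariants hold only because the dimension is small. The equation $\rho=\frac12\tau g$ between the Ricci tensor and the scalar curvature of a surface is the simplest. Such relations enter index theory and the calculus of variations (see \cite{A84,G73,GPS}). The first one to appear as the dimension decreases is well understood. This paper is concerned with all the others.

\subsection{Tensor valued invariants of the metric}
Let $F$ be a symmetry type of $p$-tensors, that is, the summand of $\otimes^p$ defined by an idempotent in the group algebra of the symmetric group. The main examples are $F=\RR$, $F=S^2$ and $F=\otimes^p$. Let $\cI^F_{m,n}$ be the space of invariant local formulas on $m$-dimensional Riemannian manifolds which take values in $F(T^*M)$ and have weight $n$ in the derivatives of the metric. It vanishes unless $n+p$ is even, which we assume throughout.

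Evaluating on $M\times S^1$ and restricting to $M$ defines a surjective map $r$. Put
$$\cK^F_{m,n}:=\ker\{r:\cI^F_{m,n}\to\cI^F_{m-1,n}\},\qquad d:=2n+p-2m\,.$$
The non-zero elements of $\cK^F_{m,n}$ are the identities which hold in dimension $m-1$ and fail in dimension $m$. We call $d$ the {\it defect}. The following is known.

\begin{theorem}\label{thm-1.1}
Let $p$ be even.
\begin{enumerate}
\item If $d<0$, then $\cK^F_{m,n}=0$.
\item If $d=0$, then $\cK^F_{m,n}$ is obtained by contracting $n/2$ curvature tensors with the generalized Kronecker symbol of order $m$ and taking linear combinations of permutations of the free indices.
\end{enumerate}
\end{theorem}

For scalars this is due to Gilkey \cite{G73}, and the kernel is spanned by the Pfaffian $E_{m,m}$. For $F=S^2$ it is the main theorem of Gilkey, Park and Sekigawa \cite{GPS}; see also Anderson \cite{A84}. Navarro and Navarro \cite{NN} treated all even $p$.

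Less is known when $d>0$. Gilkey \cite{G79} examined the scalar kernel for $d=4$. By Weyl's second theorem \cite{W46} every identity comes from alternating over too many indices (see also \cite{EH}), but this does not say which alternations are independent. Fulling, King, Wybourne and Cummins \cite{FKWC} expressed the number of invariants by plethysm coefficients and tabulated it for small weights.

\subsection{The kernel of the restriction map}
Let $\psi_1$ and $\psi_2$ be two vectors whose $2m$ components generate a Grassmann algebra. Put $\sigma_i:=\psi_1^i\psi_2^i$ (no sum), and let $\int$ denote the coefficient of $\sigma_1\cdots\sigma_m$. This Berezin integral is a way of writing contraction with the generalized Kronecker symbol. With $R_{1221}=1$ on the unit sphere, and summing over repeated indices, set
$$t:=\tfrac14R_{ijlk}\psi_1^i\psi_2^k\psi_1^j\psi_2^l,\qquad
u_{i\alpha}:=\partial t/\partial\psi^i_\alpha,\qquad q:=u_{i1}u_{i2}\,.$$
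Then $\int e^t$ is a multiple of the Pfaffian. For $j\ge2$, let $J_j$ be the symmetrized covariant derivative
$$J_j(x,y;z,\dots,z):=\nabla^{j-2}R(x,z,z,y;z,\dots,z)\,.$$
It has weight $j$.

Take a product of tensors $J_j$ and of $p$ test vectors, which stand for the free indices. Fill some slots with $\psi_1$ or $\psi_2$ and contract the others in pairs. We call the result a {\it diagram}, and we impose on diagrams only the relations which hold in all dimensions. A diagram of weight $w$ with $a$ filled slots has {\it defect} $2w+p-a$.

A {\it core} is a linear combination of diagrams which has symmetry type $F$, is invariant under the action of $SL(2)$ on $(\psi_1,\psi_2)$, and has no factor $J_2$ with four filled slots. It is {\it reduced} if each factor $J_2$ has at most two filled slots. Formal definitions are given in Section \ref{sect-2.3}. Let $\cR^F_d$ be the space of reduced cores of defect $d$. It is finite dimensional and depends on neither $m$ nor $n$. The rule
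\begin{equation}\label{eqn-1.a}
u_{i\alpha}Y\ \longrightarrow\ -\,\partial Y/\partial\psi^i_\alpha\,,
\end{equation}
applied repeatedly, turns a core $\Gamma$ into a reduced core $\red(\Gamma)$ of the same defect. We shall see that $\red(\Gamma)$ is well defined. Set
$$\Phi_m(\Gamma):=\int e^t\,\Gamma\,.$$

Let $\Omega^F:=\cR^F_0$. Its elements contain no curvature. It is one dimensional for $F=\RR$ and for $F=S^2$. For $F=\otimes^{2k}$ it is the space of $SL(2)$-invariants in $\otimes^{2k}\RR^2$, of dimension $\frac1{k+1}\binom{2k}k$. (The preprint version of \cite{NN} gives a larger number, but the tensors listed there are dependent for $k\ge2$.) Our main result is the following.

\begin{theorem}\label{thm-1.2}
Let $F$, $n$ and $m\ge1$ be arbitrary, and let $d=2n+p-2m$.
\begin{enumerate}
\item $\Phi_m:\cR^F_d\to\cK^F_{m,n}$ is surjective.
\item Its kernel is spanned by the elements $\red(\Gamma)$, where $\Gamma$ is a core of defect $d$ whose weight $w$ satisfies $n<w\le2d$.
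\item If $4m\ge3n+2p-1$, then $\Phi_m:\cR^F_d\to\cK^F_{m,n}$ is bijective.
\item If $\Omega^F\ne0$, $d>0$ and $4m<3n+2p-1$, then it is not injective.
\end{enumerate}
\end{theorem}

Theorem \ref{thm-1.1} is the case $d\le0$. In the range of Assertion (3), the number of identities depends only on $F$ and the defect. Below that range we obtain generators and all of their relations, but we do not single out a basis. The spaces $\cK^F_{m,n}$ do not depend on the signature \cite{GPS2,NN}, so the description applies to pseudo-Riemannian metrics as well.

\subsection{Identities of small defect}
We illustrate Theorem \ref{thm-1.2} in the first cases. Let $\delta$ be the generalized Kronecker symbol. For even $m$ put
$$T'_m:=\delta^{i_1\dots i_m}_{j_1\dots j_m}\,R_{i_1i_2j_2j_1}\cdots R_{i_{m-3}i_{m-2}j_{m-2}j_{m-3}}\,\rho_{i_{m-1}j_{m-1}}\,e^{i_m}\circ e^{j_m}.$$

\begin{theorem}\label{thm-1.3}
\ \begin{enumerate}
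\item For even $n\ge4$, the tensors $E_{n,n}\,g$ and $T'_n$ are a basis of $\cK^{S^2}_{n,n}$.
\item $\dim\cK^{S^2}_{n-1,n}=9$ for even $n\ge8$, and $\dim\cK^{S^2}_{5,6}=8$.
\item $\dim\cK^{\RR}_{n-1,n}=1$ for even $n\ge4$, and $\dim\cK^\RR_{n-2,n}=6$ for even $n\ge8$.
\item If $p$ is odd and $d<3$, then $\cK^F_{m,n}=0$. For $1$-forms and odd $n\ge5$, the first non-zero kernel is $\cK^F_{n-1,n}$, and it has dimension $2$.
\end{enumerate}
\end{theorem}

Bases are listed in Section \ref{sect-2.6}. For example, exactly $1+2+8=11$ independent symmetric $2$-tensor identities of weight $6$ hold in dimension $4$. Assertion (3) overlaps with \cite{G79} and is included for comparison.

\subsection{Products with spheres}
Put $m':=m-p/2$. Theorem \ref{thm-1.1} says that an invariant is determined by its values on products with a circle if $m'>n$. One may ask what is gained by allowing other spheres. Let $\cZ^k_{m,n}$ consist of those $Q\in\cI^F_{m,n}$ whose value on $M\times S^i$ restricts to zero on $M$, for all $1\le i\le k$, all round spheres $S^i$ of any radius, and all $M$ of dimension $m-i$. Thus $\cZ^1_{m,n}=\cK^F_{m,n}$.

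\begin{theorem}\label{thm-1.4}
Let $m\ge4$.
\begin{enumerate}
\item If $m'>3n/4$, then $\cZ^2_{m,n}=0$. If $m'=3n/4$, then $\omega\mapsto\int q^{n/4}\omega$ is an isomorphism from $\Omega^F$ onto $\cZ^2_{m,n}$.
\item If $m'>(2n+1)/3$, then $\cZ^3_{m,n}=0$.
\item Let $\Omega^F\ne0$ and $m'\ge4$. If $m'\le3n/4$, then $\cZ^2_{m,n}\ne0$. If $m'\le(2n+1)/3$, then there is a non-zero $Q\in\cI^F_{m,n}$ whose value on $M\times M_1$ restricts to zero on $M$ whenever $M_1$ is locally symmetric of positive dimension.
\end{enumerate}
\end{theorem}

So the successive thresholds are exactly $n$, $3n/4$ and $(2n+1)/3$. Neither higher spheres nor other symmetric spaces lower the last one.

\subsection{Heat trace asymptotics}
Let $a_{m,n}\in\cI^\RR_{m,n}$ be the local heat supertrace coefficients of the de Rham complex. For even $m$, the first non-zero one is $a_{m,m}$, the Gauss--Bonnet integrand. Each later one is also given by a single formula for all even $m$, and this formula can be read off in one dimension.

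\begin{theorem}\label{thm-1.5}
For each $j\ge1$ there is a unique $\Gamma_j\in\cR^\RR_{4j}$ such that $a_{m,m+2j}=(2\pi)^{-m/2}\int e^t\Gamma_j$ for all even $m\ge2$. It is determined by $a_{6j,8j}$.
\end{theorem}

\subsection{Outline of the paper}
In Sections \ref{sect-2.1} and \ref{sect-2.2} we show that every identity is a Berezin integral, and that integration by parts is the only relation between such integrals. In Sections \ref{sect-2.3} and \ref{sect-2.4} we solve this relation. Section \ref{sect-2.5} uses product manifolds to obtain the examples which show that our bounds are sharp. The remaining sections contain the proofs of Theorems \ref{thm-1.3}--\ref{thm-1.5}.

Several ideas are borrowed. The Berezin form of the Pfaffian is standard \cite{BGV}. Lemma \ref{lem-2.1} is the counting principle of \cite{FKWC}. After transposing Young diagrams, the eventual constancy of $\dim\cK^F_{m,n}$ for fixed $d$ is a stability property of plethysm of the kind studied by Carr\'e and Thibon \cite{CT} and by Brion \cite{B93}. The elimination of $u$ is modelled on the classical removal of the second coefficient of a binary form. For a graphical calculus of dimension independent curvature invariants, see Weingart \cite{W24}.

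\section{Invariance theory}

\subsection{Local invariants of the metric}\label{sect-2.1}
Let $S_\lambda$ be the Schur functor of a partition $\lambda$, and let $\lambda'$ be the transposed partition. We say that $\lambda$ is {\it even} if all its rows have even length. Let $V=\RR^m$.

We use the standard description of the jets of a metric in normal coordinates \cite{ABP,E75}. The tensor $J_j$ takes values in $S_{(j,2)}(V^*)$, and any finite number of the $J_j$ may be prescribed arbitrarily at a point. Invariant local formulas are the $O(m)$-equivariant polynomials in the $J_j$. The tensors $J_2$ and $J_3$ are linearly equivalent to $R$ and $\nabla R$. Put
$$\cA(V):=\operatorname{Sym}\Big(\bigoplus_{j\ge2}S_{(j,2)}(V)\Big)\otimes F(V)\,.$$
Give $S_{(j,2)}$ weight $j$, and let $\cA_n$ be the part of weight $n$. Then $\cI^F_{m,n}=\cA_n(V)^{O(m)}$, and $r$ is induced by the projection $\RR^m\to\RR^{m-1}$. As a functor,
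\begin{equation}\label{eqn-2.a}
\cA_n=\bigoplus_{|\lambda|\le2n+p}M_\lambda\otimes S_\lambda
\end{equation}
for certain multiplicity spaces $M_\lambda$.

The space $S_\lambda(\RR^m)^{O(m)}$ is one dimensional if $\lambda$ is even and has at most $m$ rows, and is zero otherwise \cite{GW}. By Weyl's first theorem, the projection maps it onto $S_\lambda(\RR^{m-1})^{O(m-1)}$. This proves:

\begin{lemma}\label{lem-2.1}
$\cK^F_{m,n}=\bigoplus M_\lambda\otimes S_\lambda(V)^{O(m)}$, where the sum is over the even partitions $\lambda$ with exactly $m$ rows.
\end{lemma}

\subsection{The Berezin integral}\label{sect-2.2}
Let $W=\RR^N$ have orthonormal basis $\{e_i\}$. We take $N$ larger than every value of $m$ and of $2n+p$ under consideration. Let $A$ be an odd vector space with basis $\{\xi_1,\xi_2\}$. Put
$$X:=W\oplus A,\qquad G:=O(N)\times SL(2)\,.$$
Schur functors are applied to superspaces using the rule of signs, and (\ref{eqn-2.a}) remains valid. We grade by the degree in $A$. All $G$-modules below are sums of finite dimensional ones, so taking invariants is exact.

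Let $E_{i\alpha}$ be the odd endomorphism of $X$ which sends $\xi_\alpha$ to $e_i$ and kills the other basis vectors. It acts on tensors as an odd derivation and lowers the $A$-degree by one. The $E_{i\alpha}$ anticommute. Let $\fu=\operatorname{Hom}(A,W)$ be their span.

The substitution
$$\xi_\alpha\mapsto\sum_{i\le m}\psi^i_\alpha e_i,\qquad e_i\mapsto e_i\ \ (i\le m),\qquad e_i\mapsto0\ \ (i>m)$$
induces a map $\ev:\cA(X)\to\Lambda[\psi]\otimes\cA(V)$. We have $\ev E_{i\alpha}=(\partial/\partial\psi^i_\alpha)\ev$ for $i\le m$, and $\ev E_{i\alpha}=0$ for $i>m$. We write $\int Y$ for $\int\ev Y$. Then
\begin{equation}\label{eqn-2.b}
\int E_{i\alpha}Y=0\qquad\text{and}\qquad\int Y=\pm\,\pi(E_{11}E_{12}\cdots E_{m1}E_{m2}Y)\,,
\end{equation}
where $\pi$ is induced by the projection $X\to V$. The product in (\ref{eqn-2.b}) transforms under $O(m)$ by $\det^2=1$. Hence $\int$ maps $G$-invariants to $O(m)$-invariants.

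We need the following result of Berele and Regev \cite{BR} and Sergeev \cite{S84}.

\begin{theorem}\label{thm-2.1}
Let $U$ be an even space with $\dim U\ge\lambda_1'$. Then $S_\lambda(U\oplus A)$ is an irreducible module over the Lie superalgebra $\mathfrak{gl}(U\oplus A)$. Its part of $A$-degree $a$ is $\bigoplus_{|\mu|=a}S_{\lambda/\mu}(U)\otimes S_{\mu'}(\RR^2)$.
\end{theorem}

Only partitions $\mu\subset\lambda$ with at most two columns contribute. So the part of highest $A$-degree is
$$T_\lambda(U):=S_{\bar\lambda}(U)\otimes S_{(\lambda_1',\lambda_2')}(\RR^2)\,,$$
where $\bar\lambda$ is $\lambda$ with its first two columns removed. It is preserved by $\mathfrak{gl}(U)\oplus\mathfrak{gl}(A)$ and killed by $\operatorname{Hom}(U,A)$. By irreducibility and the Poincar\'e--Birkhoff--Witt theorem,
\begin{equation}\label{eqn-2.c}
T_\lambda(U)\text{ generates }S_\lambda(U\oplus A)\text{ under the operators }E_{i\alpha}\,.
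\end{equation}

\begin{lemma}\label{lem-2.2}
The integral induces an isomorphism from the space of $G$-invariants of $A$-degree $2m$ in $\cA_n(X)/\fu\cA_n(X)$ onto $\cK^F_{m,n}$.
\end{lemma}

\begin{proof}
All maps respect (\ref{eqn-2.a}), so we treat one $S_\lambda$ at a time. By (\ref{eqn-2.c}), $S_\lambda(X)/\fu S_\lambda(X)=T_\lambda(W)$. This contains a non-zero $G$-invariant of $A$-degree $2m$ if and only if $\lambda_1'=\lambda_2'=m$ and $\bar\lambda$ is even. Equivalently, $\lambda$ is even with exactly $m$ rows. The invariant $Y$ is then unique up to scale. By Lemma \ref{lem-2.1}, it remains to show that $\int Y\ne0$.

Since $\bar\lambda$ has at most $m$ rows, $Y$ projects to a non-zero element of $T_\lambda(V)$. By (\ref{eqn-2.c}) with $U=V$, the operator $E_{11}E_{12}\cdots E_{m1}E_{m2}$ maps $T_\lambda(V)$ onto the part of $A$-degree zero. That part is $S_\lambda(V)\cong S_{\bar\lambda}(V)\otimes\det^2$. The two spaces have the same dimension, so the operator is injective. Now apply (\ref{eqn-2.b}).
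\end{proof}

\subsection{Cores}\label{sect-2.3}
We call the elements of the spaces $S_{(j,2)}(X)$ {\it generators}. A generator has $A$-degree $a\le4$ and the parity of $a$. We give it defect $2j-a$, and we give an element of $F(X)$ of $A$-degree $a$ defect $p-a$. Thus an element of $\cA_n(X)$ has defect $d$ exactly when its $A$-degree is $2m$. By Theorem \ref{thm-2.1}, the generators of defect at most $4$ are as follows.
$$\begin{array}{c|c|c|l|l}
j&a&\text{defect}&G\text{-module}&\text{notation}\\\hline
2&4&0&\RR&t\\
2&3&1&W\otimes\RR^2&u_{i\alpha}\\
2&2&2&S^2W\ \oplus\ (\Lambda^2W\otimes S^2\RR^2)&C_{ij},\ B_{ij\alpha\beta}\\
2&1&3&S_{(2,1)}W\otimes\RR^2&P\\
2&0&4&S_{(2,2)}W&R\\
3&4&2&W&\theta_i\\
3&3&3&W\otimes W\otimes\RR^2&L\\
3&2&4&\text{of degree }3\text{ in }W&\\
4&4&4&S^2W&H_{ij}
\end{array}$$
We normalize $t$ and $\theta_i$ so that they evaluate to the expression $t$ of the introduction and to $\nabla_it$. We put
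$$u_{i\alpha}:=E_{i\alpha}t,\qquad C_{ij}:=\tfrac12(E_{i2}E_{j1}+E_{j2}E_{i1})t,\qquad q:=u_{i1}u_{i2},\qquad v_\alpha:=u_{i\alpha}\theta_i\,.$$
By (\ref{eqn-2.c}) the $2N$ elements $u_{i\alpha}$ span the second module in the table, so they are a basis of it.

Let $\cB$ be the tensor product of $F(X)$ with the free supercommutative algebra on all generators other than $t$ and $u$. Then
$$\cA(X)=\RR[t]\otimes\cC,\qquad\text{where}\qquad\cC:=\Lambda[u]\otimes\cB\,.$$
The {\it cores} are the elements of $\cC^G$. The {\it reduced cores} are the elements of $\cB^G$, and $\cR_d^F$ is the part of $\cB^G$ of defect $d$. In particular $\Omega^F=F(A)^{SL(2)}$.

The part of $\cC$ of defect $d$ is finite dimensional, and its degree in $W$ is at most $d$. By Weyl's theorems \cite{W46}, the contractions in pairs are a basis for the $O(N)$-invariants of $\otimes^kW$ when $k\le N$. So the coordinate projections identify the spaces of cores of defect $d$ for all $N\ge d$, and cores are the combinations of diagrams described in the introduction. Our constructions commute with these projections.

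\begin{lemma}\label{lem-2.3}
A non-zero core of defect $d$ and weight $w$ satisfies $w\equiv p\bmod2$ and $w\le2d$. If $w=2d$, then $d$ is even and the core is $q^{d/2}\omega$ with $\omega\in\Omega^F$.
\end{lemma}

\begin{proof}
The element $-\operatorname{id}_X$ of $G$ acts by $(-1)^{w+p}$, which gives the congruence. For a generator, twice the defect minus the weight is $3j-2a$. This is zero for $u$ and positive for every generator occurring in $\cB$. The factor $F(X)$ has weight zero, and it has positive defect except on $F(A)$. Hence $w\le2d$, with equality only on $\Lambda[u]\otimes F(A)$. By Weyl's first theorem, $\Lambda[u]^{O(N)}$ is generated by the $u_{i\alpha}u_{i\beta}$. As the $u_{i\alpha}$ are odd, these are all multiples of the $SL(2)$-invariant $q$.
\end{proof}

The operator $E_{i\alpha}$ preserves each $S_{(j,2)}(X)$ and lowers the $A$-degree, so it never produces $t$. It therefore preserves $\cC$. Define operators on $\cC$ by
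$$D_{i\alpha}:=e^{-t}E_{i\alpha}e^t=u_{i\alpha}+E_{i\alpha}\,.$$
They anticommute and raise the defect by one. Let $D\cC$ be the sum of their images. This is a $G$-submodule.

\begin{lemma}\label{lem-2.4}
$\cC=\cB\oplus D\cC$.
\end{lemma}

\begin{proof}
The $D_{i\alpha}$ make $\cC$ a module over an exterior algebra $\Lambda[D]$. Consider the module map $\Lambda[D]\otimes\cB\to\cC$. Multiplication by $u_{i\alpha}$ raises the weight by two, while $E_{i\alpha}$ preserves it. So for $Y\in\cB$ homogeneous,
$$D_{i_1\alpha_1}\cdots D_{i_k\alpha_k}Y=u_{i_1\alpha_1}\cdots u_{i_k\alpha_k}Y+\text{terms of lower weight}\,.$$
Since $\cC=\Lambda[u]\otimes\cB$, the map is triangular with the identity on the diagonal, and hence bijective. It carries $\Lambda^{>0}[D]\otimes\cB$ onto $D\cC$.
\end{proof}

Let $\red:\cC\to\cB$ be the projection along $D\cC$. It is $G$-equivariant and preserves the defect. It satisfies $\red(u_{i\alpha}Y)=-\red(E_{i\alpha}Y)$. This is the rule (\ref{eqn-1.a}), which terminates because it lowers the weight.

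\subsection{Proof of Theorem \ref{thm-1.2} (1)--(3)}\label{sect-2.4}
For $\Gamma\in\cC$, let $\varepsilon(\Gamma)$ be the part of $e^t\Gamma$ of weight $n$. The map $\varepsilon:\cC\to\cA_n(X)$ is surjective and $G$-equivariant, and it preserves the defect. Its kernel is spanned by the homogeneous elements whose weight exceeds $n$ or has the opposite parity. Since $\varepsilon D_{i\alpha}=E_{i\alpha}\varepsilon$, we obtain
$$\cA_n(X)/\fu\cA_n(X)\ \cong\ \cC/(D\cC+\ker\varepsilon)\ \cong\ \cB/\red(\ker\varepsilon)\,,$$
where the second isomorphism is given by Lemma \ref{lem-2.4}.

Take $G$-invariants of defect $d$. By Lemma \ref{lem-2.2} the left side becomes $\cK^F_{m,n}$. If $\Gamma$ has defect $d$, then $\varepsilon(\Gamma)$ is the part of $e^t\Gamma$ of $A$-degree $2m$, so $\int\varepsilon(\Gamma)=\Phi_m(\Gamma)$. By Lemma \ref{lem-2.3}, the invariants of defect $d$ in $\ker\varepsilon$ are spanned by the cores with $n<w\le2d$. This proves Assertions (1) and (2).

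Such a core has $w\ge n+2$ by parity. So there is none if $n\ge2d-1$, that is, if $4m\ge3n+2p-1$. This proves Assertion (3).\hfill\qed

\medbreak
We note for later use that $\Phi_m(\Gamma)=\Phi_m(\red\Gamma)$ for every core $\Gamma$.

\subsection{Riemannian products}\label{sect-2.5}
On a product, $J_j$ is the direct sum of the corresponding tensors of the factors, and the Grassmann variables are divided among the factors. Hence each generator evaluates to a sum of one term for each factor. That term involves only the variables of the factor, and it vanishes unless all its $W$-indices are tangent to the factor. In particular, a connected diagram without free indices evaluates to the sum of its values on the factors. Generators with $j\ge3$ vanish on a locally symmetric factor.

Let $S^i_\kappa$ be the sphere of curvature $\kappa$. For $m\ge3$ and $Q\in\cI^F_{m,n}$, the restriction to $M$ of the value of $Q$ on $M\times S^2_\kappa$ is a polynomial in $\kappa$. Let $s(Q)\in\cI^F_{m-2,n-2}$ be the coefficient of $\kappa$.

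\begin{lemma}\label{lem-2.5}
\ \begin{enumerate}
\item $s\Phi_m(\Gamma)=\Phi_{m-2}(\Gamma)$ for every core $\Gamma$.
\item If $Q\in\cK^F_{m,n}$ and $s(Q)=0$, then $Q=\int Y$ for a core $Y$ of weight $n$ and $A$-degree $2m$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a term of $e^t\Gamma$ which is linear in $\kappa$, exactly one generator is evaluated on the sphere, and it has $j=2$. The free indices are restricted to $M$. So if the term is to contribute to the integral, this generator must supply all four Grassmann variables of the sphere. It is therefore a factor $t$ from the exponential. Since $\int t=\kappa$ on $S^2_\kappa$, Assertion (1) follows.

Write $Q=\Phi_m(\Gamma)$ with $\Gamma\in\cR_d^F$. Then $\Phi_{m-2}(\Gamma)=0$. By Theorem \ref{thm-1.2} (2) and parity, $\Gamma=\red\Gamma'$, where $\Gamma'$ is a sum of cores of defect $d$ and weight at least $n$. (If $n<2$, take $\Gamma'=\Gamma$.) Thus $Q=\Phi_m(\Gamma')=\int Y$, where $Y$ is the part of $\Gamma'$ of weight $n$.
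\end{proof}

\begin{lemma}\label{lem-2.6}
Let $0\ne\omega\in\Omega^F$ and $k\ge0$. Each of the following cores has non-zero integral in the dimension equal to half its $A$-degree.
\begin{enumerate}
\item $q^k\,\Gamma_0\,\omega$, where $\Gamma_0$ is $1$, $\tr H$ or $|\theta|^2:=\theta_i\theta_i$.
\item $|\theta|^{2k}\,\Gamma_0\,\omega$, where $\Gamma_0$ is $1$, $\theta_iC_{ij}\theta_j$, $\theta_iC_{ij}C_{jl}\theta_l$ or $v_1v_2$.
\end{enumerate}
\end{lemma}

If $\Gamma_0$ has $A$-degree $2m_0$ and weight $n_0$, then $(m_0,n_0)$ is $(0,0)$, $(2,4)$, $(4,6)$ in the first list, and $(0,0)$, $(5,8)$, $(6,10)$, $(7,10)$ in the second.

\begin{proof}
We first treat the factors separately. By Lemma \ref{lem-2.2}, $\int\omega\ne0$ on $\RR^{p/2}$ and $\int\tr H\ne0$ in dimension $2$.

Since $\cI^\RR_{1,2}=0$, Lemmas \ref{lem-2.5} and \ref{lem-2.3} show that $\int q$ spans $\cK^\RR_{3,4}$. This space contains $|R|^2-\tau^2$, which equals $-24$ on the unit $3$-sphere. Hence $\int q\ne0$ on $S^3$.

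In dimension $4$, $\int|\theta|^2=\sum_i\int(\nabla_it)^2$ is a non-zero multiple of $|\nabla R|^2-4|\nabla\rho|^2+|\nabla\tau|^2$. This is non-zero at any point of an Einstein $4$-manifold where $\nabla R\ne0$. Fix such a value of $\nabla R$ on $\RR^4$. Then
$$\theta_i\theta_j=c_{ij}\,\sigma_1\sigma_2\sigma_3\sigma_4\qquad\text{with}\qquad\tr c\ne0\,,$$
and we may assume $c_{11}\ne0$. Extend $\nabla R$ by zero to $\RR^{m_0}$, so that $\theta_i=0$ for $i>4$. We may choose $R$ independently. By taking a Kulkarni--Nomizu product we can arrange that $t=h(\psi_1,\psi_2)h'(\psi_1,\psi_2)$ for any symmetric bilinear forms $h$ and $h'$.

For $m_0=4+l$ with $l=1,2$, take $t=(\sigma_1+\dots+\sigma_4)(\sigma_5+\dots+\sigma_{m_0})$. For $i\le4$ we have $C_{ij}\equiv\delta_{ij}(\sigma_5+\dots+\sigma_{m_0})$ modulo the Grassmann variables of $\RR^4$. Those variables annihilate every product $\theta_i\theta_j$. Hence
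$$\int\theta_i(C^l)_{ij}\theta_j=l!\,\tr c\ne0\,.$$
For $m_0=7$, take $t=(\psi_1^1\psi_2^5+\psi_1^5\psi_2^1)(\sigma_6+\sigma_7)$. Then $v_1=\psi_2^5(\sigma_6+\sigma_7)\theta_1$ and $v_2=-\psi_1^5(\sigma_6+\sigma_7)\theta_1$. So $\int v_1v_2=2c_{11}\ne0$.

Now let $M_0$ be a pointed manifold of dimension $m_0$ with $\int\Gamma_0\ne0$. For (1), evaluate on $(S^3)^k\times M_0\times\RR^{p/2}$. For (2), evaluate on $(M_4)^k\times M_0\times\RR^{p/2}$, where $M_4$ is a $4$-manifold with $R=0$ and $\int|\theta|^2\ne0$ at the base point. Restrict the free indices to the flat factor, so that $\omega$ uses all the variables of that factor.

In both cases the connected factors of $\Gamma_0$ vanish on the first $k$ manifolds. So $\Gamma_0$ uses all the variables of $M_0$. The $k$ copies of $q$, or of $|\theta|^2$, must then be distributed one to each of the first $k$ manifolds. The integral is therefore $k!$ times a product of non-zero factors.
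\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1.2} (4)]
Let $0\ne\omega\in\Omega^F$. Then $p$ and $d$ are even. The core $\Gamma=q^{d/2}\omega$ has defect $d$ and weight $2d$. By Lemma \ref{lem-2.6}, $\Phi_{(3d+p)/2}(\Gamma)\ne0$, so $\red\Gamma\ne0$. The hypothesis gives $n<2d$. Hence $\Phi_m(\red\Gamma)=0$ by Assertion (2).
\end{proof}

Together with Lemma \ref{lem-2.3}, this argument also shows that
\begin{equation}\label{eqn-2.d}
\dim\cK^F_{m,n}=\dim\cR_d^F-\dim\Omega^F\qquad\text{if}\quad n=2d-2\,.
\end{equation}

\subsection{Proof of Theorem \ref{thm-1.3}}\label{sect-2.6}
We read off the $G$-invariants from the table in Section \ref{sect-2.3}, omitting $t$ and $u$. A dot denotes the unique invariant contraction up to scale. For scalars we obtain the bases
$$\cR_2^\RR:\ \ \tr C;\qquad\quad\cR_4^\RR:\ \ (\tr C)^2,\ \ \tr(C^2),\ \ B\cdot B,\ \ |\theta|^2,\ \ \tr H,\ \ \tau\,.$$

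Next, $S^2(X)=\RR\omega\oplus(W\otimes A)\oplus S^2W$ with $\omega=\xi_1\xi_2$. The summands have defects $0$, $1$ and $2$. So $\cR_2^{S^2}$ has basis $\{(\tr C)\omega,\ e_i\circ e_i\}$. Since $\tr C$ evaluates to a non-zero multiple of $\rho(\psi_1,\psi_2)$, the map $\Phi_n$ sends these to non-zero multiples of $T_n'$ and $E_{n,n}g$. A basis of $\cR_4^{S^2}$ consists of $\omega$ times the six scalars above, together with
$$P\cdot(e\circ\xi),\qquad C_{ij}\,e_i\circ e_j,\qquad(\tr C)\,e_i\circ e_i\,.$$

If $p$ is odd, a core has odd weight. Each of its terms then contains a generator with $j\ge3$, so its defect is at least $2$. As $d$ is odd, $d\ge3$. For $p=1$ and $d=3$, a basis is $\{\theta_ie_i,\ L\cdot\xi\}$. The theorem now follows from Theorem \ref{thm-1.2} and (\ref{eqn-2.d}).\hfill\qed

\medbreak
As a check, five of the seven scalars above involve no derivatives of $R$. In the computer generated table of \cite{W24}, the number of invariants of degree $k$ in $R$ does drop by five from dimension $2k-1$ to dimension $2k-3$, for $k=4,5,6,7$. For $k=3$ it drops by four, as (\ref{eqn-2.d}) predicts.

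\subsection{Kostant's theorem}\label{sect-2.7}
To treat $S^3$ we need the following special case of the theorem of Kostant \cite{K61}.

\begin{theorem}\label{thm-2.2}
Regard $\operatorname{Hom}(\RR^2,\RR^N)$ as an abelian subalgebra of $\mathfrak{gl}(2+N)$, and let $\mu$ have at most $2+N$ rows. Its first homology with coefficients in $S_\mu(\RR^{2+N})$ is the irreducible $GL(2)\times GL(N)$-module of highest weight $(\mu_1,\mu_3-1;\ \mu_2+1,\mu_4,\dots)$.
\end{theorem}

Since $\mu_1>\mu_3-1$, this homology has no $SL(2)$-invariants. Define $\partial:\fu\otimes\cC\to\cC$ by $\partial(E\otimes Y):=EY$.

\begin{lemma}\label{lem-2.7}
Let $Y$ be a core of weight $n$ and $A$-degree $2m$. If $\int Y=0$, then $Y=\partial Z$ for some $Z\in(\fu\otimes\cC)^G$.
\end{lemma}

\begin{proof}
We first show that $H_1(\fu,S_\lambda(X))^{SL(2)}=0$. The homology is that of the complex $\Lambda^\bullet(W\otimes A^*)\otimes S_\lambda(W\oplus A)$, formed with the rule of signs. This complex makes sense for every superspace $W$. Its part of degree $k$ in $W$ is the tensor product, over the symmetric group $\mathfrak S_k$, of $\otimes^kW$ with a fixed complex of $\mathfrak S_k\times SL(2)$-modules. If $W$ is purely odd of dimension at least $k$, then every irreducible $\mathfrak S_k$-module occurs in $\otimes^kW$. So it suffices to prove the vanishing for purely odd $W$ of large dimension. In that case $\fu$ is even and $S_\lambda(W\oplus A)=S_{\lambda'}(\RR^{2+N})$, so Theorem \ref{thm-2.2} applies.

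It follows that $H_1(\fu,\cA(X))^{SL(2)}=0$. The operator $\partial/\partial t$ commutes with $\fu$, so we have an exact sequence of $\fu$-modules
$$0\longrightarrow\cC\longrightarrow\cA(X)\xrightarrow{\ \partial/\partial t\ }\cA(X)\longrightarrow0\,.$$
By the long exact sequence, $\cC/\fu\cC\to\cA(X)/\fu\cA(X)$ is injective on $SL(2)$-invariants. Lemma \ref{lem-2.2} gives $Y\in\fu\cA(X)$, and therefore $Y\in\fu\cC$. Now take $G$-invariants.
\end{proof}

\subsection{Proof of Theorem \ref{thm-1.4}}\label{sect-2.8}
Let $Q\in\cZ^2_{m,n}$. By Lemma \ref{lem-2.5}, $Q=\int Y$ for a core $Y$ of weight $n$ and defect $d=2n-2m'$. By Lemma \ref{lem-2.3}, $Y=0$ if $m'>3n/4$, and $Y=q^{n/4}\omega$ if $m'=3n/4$. Conversely, $q$ has degree six in the Grassmann variables, so it vanishes on a factor of dimension at most two. Hence $\int q^{n/4}\omega\in\cZ^2_{m,n}$. With Lemma \ref{lem-2.6}, this proves Assertion (1).

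For Assertion (2) we may take $F=\otimes^p$. Let $0\ne Q=\int Y\in\cZ^3_{m,n}$, with $Y$ as above. We shall remove $q$ from $Y$ and then count indices.

\smallbreak\noindent{\it Step 1. Graphs.}
A diagram has an underlying graph. The vertices are the generators, labelled by $(j,a)$, and the $p$ free indices. The edges are the contractions in $W$. A diagram in $\fu\otimes\cC$ has one further marked vertex, of valence one.

The contractions in pairs are linearly independent. So $\cC^{O(N)}$ and $(\fu\otimes\cC)^{O(N)}$ are direct sums over isomorphism types of graphs. Each summand is the tensor product, over the types of connected components, of the appropriate supersymmetric powers of the spaces attached to those components. The component formed by two vertices $u$ joined by an edge carries the one dimensional even space $\RR q$. Call an element {\it $q$-free} if its graphs have no such component. Then every invariant is uniquely a polynomial in $q$ with $q$-free coefficients. This defines a surjective operator $d/dq$ on $\cC^G$ and on $(\fu\otimes\cC)^G$.

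We claim that $d/dq$ commutes with $\partial$. Let $Z$ be $q$-free. Then
$$\partial(q^kZ)=q^k\,\partial Z+kq^{k-1}\partial_1Z,\qquad\text{where}\quad\partial_1(E\otimes Y'):=(Eq)Y'\,.$$
Both $\partial$ and $\partial_1$ lower the $A$-degree of one vertex and attach the marked edge to it. No vertex $t$ is present, so the altered vertex is not a $u$, and its component is not $q$. The remaining components are components of $Z$. Thus $\partial Z$ and $\partial_1Z$ are $q$-free, and the claim follows from the displayed formula.

\smallbreak\noindent{\it Step 2. Removal of $q$.}
Consider the coefficient of $\kappa^2$ in the value of $\int Y$ on $M\times S^3_\kappa$, restricted to $M$. Exactly two generators, both with $j=2$, are evaluated on the sphere. They must supply its six Grassmann variables. Since $Y$ contains no $t$, both are of type $u$. Their indices are tangent to the sphere and all other indices are tangent to $M$, so they are contracted with each other. The coefficient is therefore
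$$\Big(\int q\Big)(S^3_1)\cdot\Big(\int\frac{dY}{dq}\Big)(M)\,.$$
The first factor is non-zero by the proof of Lemma \ref{lem-2.6}. Hence $\int dY/dq=0$ in dimension $m-3$.

By Lemma \ref{lem-2.7}, $dY/dq=\partial Z$, and we may take $Z$ homogeneous. Choose a homogeneous invariant $\tilde Z$ with $d\tilde Z/dq=Z$. Then $Y-\partial\tilde Z$ is $q$-free by Step 1, and its integral is $Q$ by (\ref{eqn-2.b}). So we may assume that $Y$ is $q$-free.

\smallbreak\noindent{\it Step 3. Counting.}
Take a non-zero diagram of $Y$, and consider one of its connected components. Suppose that the component has $\ell$ generators, $p_0$ free indices, $b$ edges, weight $w$, $A$-degree $a$ and first Betti number $\beta$. Counting slots gives $a+2b=w+2\ell+p_0$, and connectedness gives $b=\ell+p_0-1+\beta$. Therefore
$$\eta:=3(a-p_0)-4w=6(1-p_0-\beta)-w\,.$$
If $\eta>0$, the component is a tree of weight at most $5$ without free indices, so it has at most two vertices. A generator has valence $j+2-a\ge j-2$. The only possibilities are therefore $t$, $q$ and $v_\alpha$. The first two do not occur. The component $v_\alpha$ has $\eta=1$, and it occurs at most twice because $v_1$ and $v_2$ are odd. Summing over the components gives
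$$6m'-4n=\sum\eta\le2\,.$$
This proves Assertion (2).

\smallbreak
We turn to Assertion (3), where $n$ is even. Write $m'=3k+m_0$ with $m_0\in\{0,2,4\}$. The corresponding core in Lemma \ref{lem-2.6} (1) has weight $4k+n_0$, which is the least even integer $\ge4m'/3$. Its connected factors $q$, $\tr H$ and $|\theta|^2$ vanish on $S^1$ and on $S^2_\kappa$. So no Grassmann variable of the sphere appears, and the integral is a non-zero element of $\cZ^2_{m,4k+n_0}$.

Next write $m'=4k+m_0$ with $m_0\in\{0,5,6,7\}$. The corresponding core in Lemma \ref{lem-2.6} (2) has weight $6k+n_0$, which is the least even integer $\ge(3m'-1)/2$. Every connected factor of $|\theta|^{2k}\Gamma_0$ contains $\theta$, and so vanishes on a locally symmetric space. The integral therefore has the required property.

In both cases we reach all larger even weights by multiplying by powers of $\tau$.\hfill\qed

\subsection{Proof of Theorem \ref{thm-1.5}}
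The local heat supertrace is multiplicative on products. On a compact homogeneous space it is the Euler characteristic divided by the volume. It is therefore $0$ on $S^1$ and $\kappa/2\pi$ on $S^2_\kappa$. Put $Q_m:=(2\pi)^{m/2}a_{m,m+2j}$. Then $Q_m\in\cK^\RR_{m,m+2j}$ and $s(Q_m)=Q_{m-2}$.

The defect is $4j$. By Theorem \ref{thm-1.2} (3), for each even $m\ge6j$ there is a unique $\Gamma^{(m)}\in\cR^\RR_{4j}$ with $Q_m=\Phi_m(\Gamma^{(m)})$. By Lemma \ref{lem-2.5} (1), $Q_k=\Phi_k(\Gamma^{(m)})$ for all even $k$ with $2\le k\le m$. Taking $k=6j$ shows that $\Gamma^{(m)}=\Gamma^{(6j)}$ for all such $m$. This common core is $\Gamma_j$.\hfill\qed

\end{document}
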